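\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Man}{\mathfrak{M}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Improving the Regularity of Continuous and Measurable Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta>0$, and let $X_1,\ldots,X_q$ be bounded measurable vector fields which uniformly span the tangent spaces of a Lipschitz manifold. We determine exactly when there are bi-Lipschitz coordinates in which they lie in the Zygmund-H\"older space $\Co^\beta$. The answer consists of a regularity condition and a degree condition. The latter is automatic for continuous vector fields, but cannot be omitted in general. For continuous vector fields we give a second answer: every iterated commutator of more than $\beta+1$ of their flows, run for time at most $r$, must move points by $O(r^{1+\beta})$. This extends a theorem of Street and Yao, who assumed that the vector fields are $\Co^\alpha$ with $\alpha>0$, and with $\alpha>1/2$ for their commutator criterion.
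\end{abstract}

\section{Introduction}

Let $\Man$ be a Lipschitz manifold of dimension $n$, and let $X_1,\ldots,X_q$ be locally bounded measurable vector fields on $\Man$. Suppose they span the tangent spaces uniformly, meaning that in coordinates $\max|\det(X_{j_1}|\cdots|X_{j_n})|$ is locally bounded below by a positive constant, almost everywhere. Write $\Ball^n$ for the open unit ball of $\R^n$.

\begin{question}\label{Q}
Given $\beta\in(0,\infty)$ and $p\in\Man$, does some neighborhood of $p$ have a bi-Lipschitz parametrization $\Phi$ by $\Ball^n$ for which $\Phi^*X_1,\ldots,\Phi^*X_q$ are $\Co^\beta$?
\end{question}

For $\Co^\alpha$ vector fields on a $\Co^{\alpha+1}$ manifold, with $\alpha\le\beta$, such a $\Phi$ is automatically $\Co^{\alpha+1}$. In that setting the question was answered by Street \cite{St}, building on \cite{SS}, when $\alpha>1$ and $\beta>2$. Street and Yao \cite{SY} (see also \cite{Yao}) answered it for all $\alpha>0$ in terms of the dual coframe, and for $\alpha>1/2$ in terms of commutators. Their construction relies on Schauder estimates for an operator with $\Co^\alpha$ coefficients, and these estimates fail when the coefficients are only continuous.

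We answer Question \ref{Q} as stated, with no continuity assumption. We also give a commutator criterion valid for all continuous vector fields; it is new for H\"older vector fields as well. The main new step is to reach some positive H\"older exponent. To raise that exponent afterwards, we use the theorem of Street and Yao.

\subsection{Informal Statement of Results}

The bracket of two continuous vector fields need not exist even as a distribution. Their integral curves do exist, though they need not be unique. For each $j$ let $e^{tX_j}$ stand for following any integral curve of $X_j$ for time $t$.

\begin{thm}\label{Thm::Intro}
Let $X_1,\ldots,X_q$ be continuous vector fields which span the tangent spaces of a $C^1$ manifold, and let $\beta>0$. They are $\Co^\beta$ in some $C^1$ chart at $p$ if and only if there is a neighborhood of $p$ on which, for every integer $k>\beta$, the group commutators
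\[
\big[e^{t_kX_{j_k}},\big[\cdots,[e^{t_1X_{j_1}},e^{t_0X_{j_0}}]\cdots\big]\big],\qquad |t_0|,\ldots,|t_k|\le r,
\]
move points by $O(r^{1+\beta})$ as $r\to0$.
\end{thm}

This is a coordinate-free counterpart of the description of $\Co^\beta$ by finite differences of order $k>\beta$.

For measurable vector fields we use the coframe $\lambda=(\lambda^1,\ldots,\lambda^n)$ dual to $X_1,\ldots,X_n$. The literal extension of the theorem of \cite{SY} is false here: if $\lambda$ is the differential of a winding map, then $d\lambda=0$, but $\lambda$ is not continuous in any chart. We show that winding is the only new obstruction. For $0<\beta<1$, an oriented coframe satisfies $d\lambda\in\Co^{\beta-1}$ exactly when, locally,
\[
dF=A\lambda,
\]
with $A$ an invertible $\Co^\beta$ matrix and $F$ a Lipschitz branched cover. For every $\beta$, Question \ref{Q} has an affirmative answer exactly when a condition like that of \cite{SY} holds and $F$ does not branch at $p$.

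\subsection{Relation to Results of Sullivan, Heinonen, and Keith}

Measurable oriented coframes with $d\lambda\in L^\infty$ were studied by Sullivan \cite{Su} and by Heinonen and Sullivan \cite{HS}, under the name Cartan-Whitney presentations. They integrate $\lambda$ along rays from $p$, and obtain a branched cover $\Xi_p$ with $d\Xi_p=\lambda+O(|x-p|)$. Its local degree obstructs the existence of a chart. Heinonen and Keith \cite{HK} showed that this degree is one under a $W^{1,2}$ or a VMO condition. Our degree condition is theirs, and so is the winding example.

When $\Xi_p$ is a chart, the estimate above controls $\lambda$ at the single point $p$. We obtain optimal regularity on a whole neighborhood, and $d\lambda$ may be a distribution of negative order.

Commutators of flows of rough vector fields have been studied in \cite{RS,CT,RST,BT}. Those papers work in a fixed smooth structure, and relate the commutation of flows to the Lie bracket.

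\subsection{Qualitative versus Quantitative}

The main theorem is qualitative. For $\beta<1$, however, its commutator part follows from Theorem \ref{Thm::Metric}, which concerns families of curves in a metric space. There no initial chart is given, and all estimates depend only on metric data. The coordinate-free estimates in \cite[Section 9]{SY} require $C^1$ vector fields and $\beta>1$. We do not pursue such estimates for $\beta\ge1$.

\section{Function Spaces}\label{Sec::Spaces}

\subsection{Classical Zygmund-H\"older spaces}

Let $\Co^s=B^s_{\infty,\infty}$, $s\in\R$, and write $\psi_{x,r}(y)=r^{-n}\psi((y-x)/r)$. We use the following standard facts; see \cite{Tr}, and \cite[Lemma 4.8]{SY} for the last one.
\begin{enumerate}[(Z1)]
\item Let $N\ge0$ be an integer with $N>s$. A distribution $T$ is in $\Co^s_\loc$ if and only if $\langle\partial^\mu T,\psi_{x,r}\rangle=O(r^{s-N})$ as $r\to0$, locally uniformly in $x$, for all $|\mu|=N$ and $\psi\in C_c^\infty(\Ball^n)$. In particular, $T\in\Co^s_\loc$ if and only if $dT\in\Co^{s-1}_\loc$.
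\item If $f\in\Co^s_\loc$ and $s>0$, then on $B(x,r)$ the function $f(y)$ is within $O(r^s)$ of a polynomial in $y-x$ of degree at most $s$, with coefficients $O(\log(2/r))$. This holds locally uniformly in $x$.
\item Multiplication is bounded $\Co^s\times\Co^{s'}\to\Co^{s'}$ when $s\ge s'$ and $s+s'>0$.
\item If $\theta$ is a locally bounded $1$-form with $d\theta\in\Co^{s-1}_\loc$, $s>0$, then locally $\theta=\rho+du$ with $\rho\in\Co^s$. The function $u$ is Lipschitz, because $du$ is bounded.
\end{enumerate}

\subsection{Zygmund-H\"older spaces with respect to a measurable frame}

We call $X_1,\ldots,X_n$ an \emph{oriented frame} near $p$ if, in a chart at $p$, the determinant $\det(X_1|\cdots|X_n)$ has one sign and is bounded away from zero almost everywhere. The dual coframe $\lambda$ is then bounded. We regard it both as a column of $1$-forms and as a matrix.

A form $\psi$ is \emph{flat} if $\psi$ and $d\psi$ are bounded and measurable. Pullback by a bi-Lipschitz map preserves flat forms and commutes with $d$ \cite{Wh}. For a locally bounded $m$-form $\theta$ and a compactly supported flat $(n-m-1)$-form $\psi$, put $\langle d\theta,\psi\rangle=(-1)^{m+1}\int\theta\wedge d\psi$. Below, $\lambda^I$ ranges over the products $\lambda^{i_0}\wedge\cdots\wedge\lambda^{i_m}$ with increasing indices.

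\begin{defn}\label{Defn::Reg}
Let $\beta>0$, and let $\theta$ be a locally bounded $m$-form, $m\in\{0,1\}$. We say that $d\theta$ \emph{has regularity} $\Co_X^{\beta-1}$ under the following condition.
\begin{itemize}
\item For $\beta\le1$: every point has a coordinate neighborhood and a constant $C$ with this property. For each ball $B$ of radius $r\le1$ in the neighborhood, there are numbers $c_I$ with $|c_I|\le C\log(2/r)$ such that
\begin{equation}\label{Eqn::Test}
\Big|\langle d\theta,\psi\rangle-\sum_Ic_I\int\lambda^I\wedge\psi\Big|\le Cr^{n+\beta-1}\big(\|\psi\|_\infty+r\|d\psi\|_\infty\big)
\end{equation}
for all flat $\psi$ compactly supported in $B$.
\item For $\beta>1$: $d\theta=\sum_Ic_I\lambda^I$ as distributions, with $c_I\in\Co_X^{\beta-1}$.
\end{itemize}
Here $\Co^\beta_X$ is the space of locally bounded functions $f$ for which $df$ has regularity $\Co_X^{\beta-1}$.
\end{defn}

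These recursive conditions are invariant under bi-Lipschitz maps, and they become weaker as $\beta$ decreases. For $\beta<1$, the condition just says that $d\theta\in\Co^{\beta-1}_\loc$ in any one Lipschitz chart (Lemma \ref{Lem::Agree}); the numbers $c_I$ matter only at $\beta=1$. For $\beta>1$, the condition on $d\lambda$ is the weak form of $[X_i,X_j]=\sum_lc_{ij}^lX_l$ with $c_{ij}^l\in\Co_X^{\beta-1}$.

\subsection{The index and the commutator gaps}

\begin{defn}
Suppose $\lambda$ is dual to an oriented frame, and $d\lambda\in\Co^{\sigma-1}_\loc$ for some $\sigma>0$. In a chart at $p$, set
\[
\Xi_p(y)=\int_0^1\lambda(p+t(y-p))(y-p)\,dt .
\]
The \emph{index} $\ind_p\lambda$ is the absolute value of the degree of $\Xi_p/|\Xi_p|$ on small spheres centered at $p$.
\end{defn}

We show in Section \ref{Sec::Coframes} that $\Xi_p$ has a continuous representative, and that the index is a well-defined positive integer, independent of the chart.

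Now suppose the $X_j$ are continuous. A \emph{letter} is a pair $a=(j,t)$, where $t\in\R$ is its \emph{time}, and $a^{-1}=(j,-t)$. A \emph{word} is a finite string of letters; we do not reduce words. A \emph{path} for a word follows, for each letter $(j,t)$ from left to right, some integral curve of $X_j$ for time $t$. Let $x\cdot w$ be the set of endpoints of paths for $w$ which start at $x$. For small times it is nonempty, by Peano's theorem. Put $[u,v]=uvu^{-1}v^{-1}$.

\begin{defn}
For a compact subset $W$ of a chart, $G_k(W,r)$ is the supremum of $|y-x|$ over all $x\in W$ and
\[
y\in x\cdot[a_k,[a_{k-1},\ldots,[a_1,a_0]\ldots]],
\]
where $a_0,\ldots,a_k$ are letters whose times lie in $[-r,r]$.
\end{defn}

A bound $G_k(W,r)=O(r^s)$ as $r\to0$ is unaffected by $C^1$ changes of coordinates.

\section{The Main Result}

\begin{thm}\label{Thm::Main}
Let $\beta\in(0,\infty)$, and let $X_1,\ldots,X_q$ be locally bounded measurable vector fields on a Lipschitz manifold $\Man$ of dimension $n$. Suppose $X_1,\ldots,X_n$ form an oriented frame near $p$, with dual coframe $\lambda$. The following are equivalent.
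\begin{enumerate}[(a)]
\item There is a bi-Lipschitz map $\Phi$ of $\Ball^n$ onto a neighborhood of $p$, with $\Phi(0)=p$ and $\Phi^*X_1,\ldots,\Phi^*X_q\in\Co^\beta(\Ball^n)$.
\item Near $p$, each $d\lambda^i$ has regularity $\Co_X^{\beta-1}$ and each $\langle\lambda^i,X_j\rangle$, $j>n$, lies in $\Co_X^\beta$. Moreover, $\ind_p\lambda=1$.
\end{enumerate}
Suppose $\Man$ is $C^1$ and the $X_j$ are continuous. Then the index condition may be omitted from (b), every $\Phi$ as in (a) is a $C^1$ diffeomorphism near $0$, and (a) and (b) are equivalent to:
\begin{enumerate}[(a),start=3]
\item There is a compact neighborhood $W$ of $p$ such that $G_k(W,r)=O(r^{1+\beta})$ as $r\to0$, for every integer $k>\beta$.
\end{enumerate}
If $\Man$ is $\Co^{\alpha+1}$ and the $X_j$ are $\Co^\alpha_\loc$, where $0<\alpha\le\beta$, then $\Phi$ is a $\Co^{\alpha+1}$ diffeomorphism near $0$.
\end{thm}

\begin{rmk}
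Assuming an oriented frame loses nothing. If (a) holds for uniformly spanning vector fields, then some $n$ of the $\Phi^*X_j$ are independent at $0$. They form an oriented frame near $p$, since the Jacobian of a bi-Lipschitz map has locally constant sign. Thus Theorem \ref{Thm::Main} answers Question \ref{Q} in full, and it contains Theorem \ref{Thm::Intro}. If (a) holds at every point, the resulting charts form a $\Co^{\beta+1}$ atlas by Lemma \ref{Lem::Chart}.
\end{rmk}

A Lipschitz map between domains in $\R^n$ has \emph{bounded length distortion} (BLD) if its Jacobian has one sign and is bounded away from zero almost everywhere. The next theorem holds whether or not the index is one.

\begin{thm}\label{Thm::Factor}
Let $0<\beta<1$, and let $\lambda$ be dual to an oriented frame. Then $d\lambda\in\Co^{\beta-1}_\loc$ if and only if near each point there are a BLD map $F$ into $\R^n$ and an invertible matrix function $A\in\Co^\beta$ with $dF=A\lambda$. In this case $\ind_x\lambda$ is the absolute value of the local degree of $F$ at $x$.
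\end{thm}

\begin{cor}\label{Cor::Branch}
Let $\beta>0$, and suppose the conditions in (b), other than the index condition, hold on an open set $U$. The set $\Sigma\subset U$ of points at which (a) fails is relatively closed. It has topological dimension at most $n-2$, and its compact subsets have Hausdorff dimension less than $n$. It contains no point $x$ at which
\begin{equation}\label{Eqn::VMO}
\liminf_{r\to0}\ \inf_{\Lambda\in\R^{n\times n}}r^{-n}\int_{B(x,r)}|\lambda-\Lambda|=0 .
\end{equation}
\end{cor}

In particular, a Cartan-Whitney presentation on a Lipschitz manifold lies in the Zygmund class $\Co^1$ in suitable coordinates, near every point outside such a set $\Sigma$.

\section{Function Spaces, Revisited}

\begin{lemma}\label{Lem::Agree}
Work on an open subset of $\R^n$. Assume either that $\beta<1$, or that $\lambda\in\Co^\gamma_\loc$ with $\gamma>0$ and $\beta\le\gamma+1$. Then $d\theta$ has regularity $\Co_X^{\beta-1}$ if and only if $d\theta\in\Co^{\beta-1}_\loc$. In particular, $\Co_X^\beta=\Co^\beta_\loc$.
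\end{lemma}

\begin{proof}
Let $\beta\le1$, and suppose $d\theta\in\Co^{\beta-1}_\loc$. Write $\theta=\rho+du$ with $\rho\in\Co^\beta$, using (Z4), or using (Z1) and omitting $du$ if $m=0$. Mollification shows that $\int du\wedge d\psi=0$. On $B(x,r)$, approximate $\rho$ by a polynomial form $\rho'$ as in (Z2). Replacing $\rho$ by $\rho'$ changes $\langle d\theta,\psi\rangle$ by $O(r^{n+\beta}\|d\psi\|_\infty)$. If $\beta<1$, then $d\rho'=0$, and \eqref{Eqn::Test} holds with $c_I=0$. If $\beta=1$, then $d\rho'$ is constant, and we define $c_I$ by $d\rho'=\sum c_I\lambda^I(x)$. Since $\lambda$ is H\"older continuous, $d\rho'-\sum c_I\lambda^I=O(1)$ on $B(x,r)$. This gives \eqref{Eqn::Test}.

Conversely, assume \eqref{Eqn::Test}. If $\beta<1$, test against forms with coefficients $\psi_{x,r}$ and apply (Z1) with $N=0$. If $\beta=1$, test against forms with coefficients $\partial_l(\psi_{x,r})$. These have integral zero and $\lambda$ is H\"older, so the terms containing $c_I$ are $O(r^{-1})$. Apply (Z1) with $N=1$.

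For $\beta>1$, we have $\Co_X^{\beta-1}=\Co^{\beta-1}_\loc$ by induction. Since $0<\beta-1\le\gamma$, (Z3) shows that a form has $\Co^{\beta-1}_\loc$ coefficients in the basis $\lambda^I$ if and only if it does in the standard basis.
\end{proof}

\begin{lemma}\label{Lem::Chart}
Let $\Psi$ be a bi-Lipschitz map between open subsets of $\R^n$ which takes a continuous frame $X$ to a $\Co^\beta_\loc$ frame $Y$. Then $\Psi$ is a $C^1$ diffeomorphism. If $X\in\Co^\alpha_\loc$ with $0<\alpha\le\beta$, then $\Psi$ is a $\Co^{\alpha+1}_\loc$ diffeomorphism.
\end{lemma}

\begin{proof}
As matrices, $\nabla\Psi=(Y\circ\Psi)X^{-1}$ almost everywhere. The right side is continuous and invertible, which proves the first claim. In the second case it is H\"older, so $\Psi\in\Co^{s+1}_\loc$ for some $s>0$. Then $Y\circ\Psi\in\Co_\loc^{\min(\beta,s+1)}$, and the same identity gives $\Psi\in\Co_\loc^{\min(\alpha,s+1)+1}$. Iterate.
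\end{proof}

\section{The Key Estimate}

The following theorem takes the place of the elliptic equations in \cite{SY}. One should think of $\xi(x,y)$ as the integral of $\lambda$ along a short path from $x$ to $y$. A set is \emph{$r$-separated} if distinct points in it have distance at least $r$.

\begin{thm}\label{Thm::Key}
Let $0<\beta<1$, $L\ge1$, and $N\in\mathbb N$. There are $\eps_0,C>0$, depending only on $n,\beta,L,N$, with the following property. Let $(S,d)$ be a metric space of diameter at most $1$, and let $0<\eps\le\eps_0$. Suppose $\xi:S\times S\to\R^n$ satisfies, for all $x,y,z\in S$ and $r>0$:
\begin{enumerate}[(H1)]
\item $|\xi(x,y)|\le Ld(x,y)$.
\item $|\xi(x,y)+\xi(y,z)-\xi(x,z)|\le\eps\diam\{x,y,z\}^{1+\beta}$.
\item Every $r$-separated subset of $\{y:|\xi(x,y)|\le3Lr\}$ has at most $N$ points.
\end{enumerate}
Then there are $F:S\to\R^n$ and $A:S\to\R^{n\times n}$ such that $|A-I|\le C\eps\le\frac12$ and
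\begin{equation}\label{Eqn::Key}
|A(y)-A(x)|\le C\eps\,d(x,y)^\beta,\qquad |F(y)-F(x)-A(x)\xi(x,y)|\le C\eps\,d(x,y)^{1+\beta}.
\end{equation}
\end{thm}

\subsection{Outline of the proof}

We improve a pair $(F,A)$ one scale at a time, by gluing its local affine approximations with a partition of unity built from $\xi$. The glued map is a smooth function of finitely many maps $\xi(x_i,\cdot)$. It is therefore much closer to affine at a smaller scale, up to the error in (H2).

Such iterations go back to Reifenberg \cite{Re}, and to Cheeger and Colding \cite{CC} in metric spaces. The form of \eqref{Eqn::Key} is that of Gubinelli's controlled paths \cite{Gu}. Condition (H3) is modeled on the regular mappings of David and Semmes \cite{DS}, and it allows branching.

We measure the error at scale $r$ by
\[
E_r(F,A)=\sup_{d(x,y)\le r}\Big(r^{-1}|F(y)-F(x)-A(x)\xi(x,y)|+|A(y)-A(x)|\Big).
\]

\subsection{The improvement lemma}

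\begin{lemma}\label{Lem::Step}
There is $C_0=C_0(n,L,N)\ge1$ with the following property. Assume (H1)--(H3), and let $0<\tau\le1/(4N+4)$, $\eps\le\tau^2$, and $0<r\le1$. If $|A|\le2$ and $E=E_r(F,A)<\infty$, then there is a pair $(F',A')$ with
\[
|F'-F|\le rE,\qquad|A'-A|\le C_0E,\qquad E_{\tau r}(F',A')\le C_0(\tau E+\tau^{-1}\eps r^\beta).
\]
\end{lemma}

\begin{proof}
Implicit constants depend only on $n,L,N$.

\emph{The partition of unity.} Put $s=r/(4N+4)$, and let $\{x_i\}$ be a maximal $s$-separated set. For each $i$ consider the shells $\{z:|d(x_i,z)-4ls|\le s\}$, $1\le l\le N+1$. They are at distance at least $2s$ from each other. By (H3), one of them contains no point with $|\xi(x_i,z)|\le3Ls$. Let $r_i=4ls\le r$ be its middle radius.

Fix $\chi\in C_c^\infty(B(0,2L))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,L)$. For $d(x_i,z)<r_i$ define
\[
\psi_i(z)=\chi(\xi(x_i,z)/s),\qquad D\psi_i(z)=s^{-1}\nabla\chi(\xi(x_i,z)/s),
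\]
and let both vanish elsewhere. We regard $D\psi_i$ as a row vector. By (H1), $\psi_i=1$ on $B(x_i,s)$, so $\sum\psi_i\ge1$.

Fix $x,y$ with $d(x,y)\le\tau r\le s$. Call $i$ \emph{active} if some $z\in\{x,y\}$ has $d(x_i,z)<r_i$ and $|\xi(x_i,z)|<2Ls$. For other indices, $\psi_i$ and $D\psi_i$ vanish at both points. If $i$ is active, then $z$ is not in the chosen shell, so $d(x_i,z)<r_i-s$. Hence both $x$ and $y$ lie in $B(x_i,r_i)$. Also, (H2) applied to $(z,x_i,z)$ gives $|\xi(z,x_i)|\le3Ls$. By (H3), at most $2N$ indices are active. For each of them,
\begin{equation}\label{Eqn::Shift}
\xi(x_i,y)-\xi(x_i,x)=\xi(x,y)+O(\eps r^{1+\beta}),\qquad \eps r^{1+\beta}\le\tau^2r .
\end{equation}
Let $\varphi_i=\psi_i/\sum_l\psi_l$, and define $D\varphi_i$ by the quotient rule. Then $\sum\varphi_i=1$ and $\sum D\varphi_i=0$. Taylor's formula and \eqref{Eqn::Shift} give the following estimates for $\psi_i$, and hence for $\varphi_i$:
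\begin{equation}\label{Eqn::Partition}
\begin{gathered}
\varphi_i(y)-\varphi_i(x)=O(\tau),\qquad\varphi_i(y)-\varphi_i(x)-D\varphi_i(x)\xi(x,y)=O(\tau^2),\\
D\varphi_i=O(r^{-1}),\qquad D\varphi_i(y)-D\varphi_i(x)=O(\tau r^{-1}).
\end{gathered}
\end{equation}

\emph{The new pair.} Put $T_i(z)=F(x_i)+A(x_i)\xi(x_i,z)$, and define
\[
F'=\sum_i\varphi_iT_i,\qquad A'=\sum_i\big(\varphi_iA(x_i)+T_i\,D\varphi_i\big).
\]
With $x,y$ as above, let $T(z)=F(x)+A(x)\xi(x,z)$, $R_i=T_i-T$, and $B_i=A(x_i)-A(x)$. At $x$ and at $y$,
\[
F'=T+\sum\varphi_iR_i,\qquad A'=A(x)+\sum(\varphi_iB_i+R_i\,D\varphi_i),
\]
where the sums run over active indices. Write $\xi=\xi(x,y)=O(\tau r)$. Since $d(x_i,x)\le r$, the definition of $E$ and \eqref{Eqn::Shift} give
\[
|B_i|\le E,\qquad|R_i(x)|\le rE,\qquad R_i(y)-R_i(x)=B_i\xi+O(\eps r^{1+\beta}).
\]
The bounds for $F'-F$ and $A'-A$ follow at once. Next,
\begin{align*}
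F'(y)-F'(x)-A'(x)\xi={}&\sum\big(\varphi_i(y)-\varphi_i(x)-D\varphi_i(x)\xi\big)R_i(x)+\sum\big(\varphi_i(y)-\varphi_i(x)\big)B_i\xi\\
&+\sum\varphi_i(y)\big(R_i(y)-R_i(x)-B_i\xi\big),
\end{align*}
which is $O(\tau^2rE+\eps r^{1+\beta})$ by \eqref{Eqn::Partition}. Finally,
\[
A'(y)-A'(x)=\sum\Big[\big(\varphi_i(y)-\varphi_i(x)\big)B_i+\big(R_i(y)-R_i(x)\big)D\varphi_i(y)+R_i(x)\big(D\varphi_i(y)-D\varphi_i(x)\big)\Big],
\]
which is $O(\tau E+\eps r^\beta)$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm::Key}}

Fix $\tau\le1/(4N+4)$ with $C_0\tau^{1-\beta}\le\frac12$, and put $C_1=2C_0\tau^{-1-\beta}$. Choose $\eps_0\le\tau^2$ so small that $C_0C_1\eps_0/(1-\tau^\beta)\le\frac12$. Pick $o\in S$, and let $F_0=\xi(o,\cdot)$ and $A_0=I$. By (H2), $E_1(F_0,A_0)\le\eps$.

Apply Lemma \ref{Lem::Step} successively with $r=1,\tau,\tau^2,\ldots$. By induction we obtain pairs $(F_m,A_m)$ with $|A_m-I|\le\frac12$ and
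\[
E_{\tau^m}(F_m,A_m)\le C_1\eps\tau^{m\beta},\qquad|A_{m+1}-A_m|\le C_0C_1\eps\tau^{m\beta},\qquad|F_{m+1}-F_m|\le C_1\eps\tau^{m(1+\beta)}.
\]
The induction closes because $C_0(\tau C_1+\tau^{-1})\le C_1\tau^\beta$. The pairs converge to a pair $(F,A)$, with $A-A_m=O(\eps\tau^{m\beta})$ and $F-F_m=O(\eps\tau^{m(1+\beta)})$. Given $x\ne y$, choose $m$ with $\tau^{m+1}<d(x,y)\le\tau^m$. Comparing $(F,A)$ with $(F_m,A_m)$ gives \eqref{Eqn::Key}. \qed

\section{Measurable Coframes}\label{Sec::Coframes}

We need the following facts about a BLD map $F$. They are trivial for $n=1$.
\begin{enumerate}[(B1)]
\item $F$ is discrete and open, and distorts the lengths of curves by a bounded factor. For each $x$, we have $|F(y)-F(x)|\ge c|y-x|$ for all $y$ near $x$ \cite[Section 2]{MV}.
\item The local degree of $F$ is never zero. It is $\pm1$ exactly at the points where $F$ is a local homeomorphism \cite[Section I.4]{Ri}. Near such a point $F$ is bi-Lipschitz, by (B1).
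\item The remaining points form the \emph{branch set}. It is closed, has topological dimension at most $n-2$ (Chernavskii, V\"ais\"al\"a \cite{Va}), and has Hausdorff dimension less than $n$ \cite{BH}.
\end{enumerate}

That BLD maps are regular in the sense of David and Semmes is known \cite[Theorem 4.5]{HR}. We need a uniform version, and include a direct proof.

\begin{lemma}\label{Lem::Volume}
Let $G:B(0,2)\to\R^n$ be $L$-Lipschitz, with $\det\nabla G\ge1/L$ almost everywhere. For every $r>0$, the set $\{y\in B(0,1):|G(y)|\le r\}$ has measure at most $C(n,L)r^n$.
\end{lemma}

\begin{proof}
We may take $r\le1$. Let $V(z)=r^nz(r^2+|z|^2)^{-n/2}$. Its divergence is $nr^{n+2}(r^2+|z|^2)^{-1-n/2}$, which is positive everywhere and at least $c(n)>0$ for $|z|\le r$. Piola's identity, which passes to Lipschitz maps by mollification, gives
\[
\int\eta\,(\operatorname{div}V)(G)\det\nabla G=-\int\nabla\eta\cdot\operatorname{adj}(\nabla G)V(G),\qquad\eta\in C_c^\infty(B(0,2)).
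\]
Write $m_B(r)=|\{y\in B:|G(y)|\le r\}|$. For concentric balls $B'\Subset B\subset B(0,2)$, a nonnegative cutoff $\eta$ yields
\[
m_{B'}(r)\le Cr^n\int_B(r+|G|)^{1-n}.
\]
Suppose $m_B(r)\le Cr^s$ for all $r\le1$, where $s\ne n-1$. Splitting dyadically in $|G|$ bounds the last integral by $C(1+r^{s+1-n})$. Thus $m_{B'}(r)\le Cr^{\min(s+1,n)}$. Start from the trivial bound with $s=-\frac12$, and apply this $n+1$ times on a fixed decreasing sequence of balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Factor}]
If $\lambda=B\,dF$ with $B\in\Co^\beta$, then $\int\lambda\wedge d\psi=\int(B-B(x))\,dF\wedge d\psi$ for flat $\psi$ compactly supported in $B(x,r)$. So \eqref{Eqn::Test} holds with $c_I=0$, and $d\lambda\in\Co^{\beta-1}_\loc$ by Lemma \ref{Lem::Agree}.

Conversely, suppose $d\lambda\in\Co^{\beta-1}_\loc$. Work near $0$ in a chart where $\det\lambda>0$, and write $\lambda=\rho+du$ by (Z4). Replace $\lambda(x),\rho(x),u(x)$ by $\lambda(\delta x),\rho(\delta x),u(\delta x)/\delta$. This preserves the bounds on $\lambda$ and $\det\lambda$, and multiplies the H\"older seminorm of $\rho$ by $\delta^\beta$. So we may assume that everything is defined on $B(0,2)$, and that this seminorm is at most $\eps$, as small as we wish.

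Let $S=B(0,\frac12)$ and
\[
\xi(x,y)=u(y)-u(x)+\rho(x)(y-x).
\]
Then $\xi(x,y)+\xi(y,z)-\xi(x,z)=(\rho(y)-\rho(x))(z-y)$, which gives (H2). Also $\nabla_y\xi(x,y)=\lambda(y)+\rho(x)-\rho(y)$. Hence the maps $\xi(x,\cdot)$ satisfy the hypotheses of Lemma \ref{Lem::Volume}, with $L$ independent of $x$ and of small $\eps$. This gives (H1).

For (H3) we may assume $r\le1$. Take an $r$-separated subset of $\{y\in S:|\xi(x,y)|\le3Lr\}$. The balls of radius $r/2$ about its points are disjoint, and lie in $\{y\in B(0,1):|\xi(x,y)|\le4Lr\}$. By Lemma \ref{Lem::Volume}, there are at most $N(n,L)$ of them.

For small $\eps$, Theorem \ref{Thm::Key} now provides $F$ and $A$. By \eqref{Eqn::Key}, $F$ is Lipschitz, and $dF=A(du+\rho)=A\lambda$ at every point where $u$ is differentiable. Since $\det A$ is positive and bounded below, $F$ is BLD.

It remains to identify the index. Take any Lipschitz chart, and any $F,A$ as in the statement. Write $\lambda=\rho+du$ in this chart. By Fubini's theorem in polar coordinates, for almost every $y$,
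\[
\Xi_x(y)=u(y)-u(x)+\int_{[x,y]}\rho,\qquad F(y)-F(x)=A(x)\Xi_x(y)+O(|y-x|^{1+\beta}).
\]
The first identity gives a continuous representative of $\Xi_x$. By the second identity and (B1), the maps $A(x)\Xi_x$ and $F-F(x)$ are nonvanishing on small spheres about $x$, and are homotopic there through nonvanishing maps. So $\ind_x\lambda$ is the absolute value of the local degree of $F$ at $x$. In particular, it is a positive integer which does not depend on the chart.
\end{proof}

The next blow-up argument is familiar from the theory of BLD maps; compare \cite{HK}.

\begin{lemma}\label{Lem::VMO}
Under the equivalent conditions of Theorem \ref{Thm::Factor}, $\ind_x\lambda=1$ at every point $x$ satisfying \eqref{Eqn::VMO}.
\end{lemma}

\begin{proof}
Along a sequence $r\to0$, the matrices $\lambda(x+rz)$ converge in $L^1(\Ball^n)$ to a constant $\Lambda$. It is invertible, since $|\det\lambda|$ is bounded below. The maps $(F(x+rz)-F(x))/r$ are uniformly Lipschitz, and their gradients converge in $L^1$ to $A(x)\Lambda$. So they converge uniformly to this linear isomorphism, and the local degree of $F$ at $x$ is $\pm1$.
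\end{proof}

\section{Commutators of Flows}

Throughout this section, for $t\in\R^n$, we write $P(t)$ for the word $(1,t_1)(2,t_2)\cdots(n,t_n)$.

\subsection{The quantitative result}

Let $(M,d)$ be a complete metric space, and let $q\ge n$. Let $\Gamma_1,\ldots,\Gamma_q$ be families of $L$-Lipschitz curves $\R\to M$. Assume each family is invariant under time translation, and has a curve through every point. Define paths and the sets $x\cdot w$ as before, using the curves of $\Gamma_j$ in place of integral curves of $X_j$.

\begin{thm}\label{Thm::Metric}
Let $0<\beta<1$, $L\ge1$, $K,R>0$, and $p\in M$. Suppose that for all $x,y\in B(p,R)$:
\begin{enumerate}[(i)]
\item $y\in x\cdot P(t)$ for some $t$ with $|t|\le Ld(x,y)$.
\item If $y\in x\cdot P(t)$ and $|t|\le R$, then $|t|\le Ld(x,y)$.
\item If $y\in x\cdot[a,b]$, where $a,b$ are letters with times in $[-r,r]$ and $r\le R$, then $d(x,y)\le Kr^{1+\beta}$.
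\end{enumerate}
Then there are $c,C>0$, depending only on $n,q,\beta,L$, and a $C$-bi-Lipschitz map $F$ of $B(p,c\min(R,K^{-1/\beta}))$ onto an open subset of $\R^n$, with the following property. There are vector fields $Y_1,\ldots,Y_q$ on the image, with
\[
|Y_j|\le C,\qquad[Y_j]_{C^{0,\beta}}\le CK,\qquad|(Y_1|\cdots|Y_n)-I|\le\tfrac12,
\]
such that $F$ takes every arc of a curve of $\Gamma_j$ in its domain to an integral curve of $Y_j$.
\end{thm}

\begin{proof}
After rescaling distance and time by the same factor, we may assume that $K$ is small and $R$ is large, in terms of $n,q,\beta,L$. We construct $F$ on $S=B(p,\frac12)$. All words below have a bounded number of letters, with times $O(r)$ for some $r=O(1)$. All paths start at bounded distance from $p$, so they stay in $B(p,R)$. Write $y\approx z$ for $d(y,z)=O(Kr^{1+\beta})$.

\emph{Step 1: rearranging words.} Suppose $x\approx y$, $x'\in x\cdot a$, and $y'\in y\cdot a$, where $a$ is a letter. We claim that $x'\approx y'$. By (i) there are points $x=x_0,\ldots,x_n=y$ with $x_l\in x_{l-1}\cdot b_l$, where the letters $b_l$ have times $O(Kr^{1+\beta})$. Choose $x_l'\in x_l\cdot a$, with $x_0'=x'$ and $x_n'=y'$. Any $z\in x_l'\cdot b_l^{-1}$ satisfies $z\approx x_l'$. It also belongs to $x_{l-1}'\cdot[a^{-1},b_l]$, so $z\approx x'_{l-1}$ by (iii). The claim follows.

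If $y\in x\cdot ab$ and $z\in x\cdot ba$, then $z\in y\cdot[b^{-1},a^{-1}]$, and so $y\approx z$. Also, $x\cdot(j,s+t)\subset x\cdot(j,s)(j,t)$. By the claim, we may therefore exchange or merge adjacent letters anywhere in a word, and the endpoints stay the same up to $\approx$. So, up to $\approx$, the endpoints depend only on the starting point and on the total time spent on each index $j$. Combined with (ii), this gives:
\begin{quote}
$(*)$ If a word has a closed path, and its vector of total times is $(v,0)\in\R^n\times\R^{q-n}$, then $|v|=O(Kr^{1+\beta})$.
\end{quote}

\emph{Step 2: the chart.} Let $\xi(x,y)$ be a vector $t$ as in (i). Then
\begin{equation}\label{Eqn::TwoSided}
(\sqrt nL)^{-1}d(x,y)\le|\xi(x,y)|\le Ld(x,y).
\end{equation}
The word $P(\xi(x,y))P(\xi(y,z))P(\xi(x,z))^{-1}$ has a closed path. So $(*)$ gives (H2), with $\eps=O(K)$. Consider an $r$-separated subset of $\{y\in S:|\xi(x,y)|\le3Lr\}$. By \eqref{Eqn::TwoSided} and (H2), its image under $\xi(x,\cdot)$ is $r/(2\sqrt nL)$-separated, and $\xi(x,\cdot)$ is injective on it. This gives (H3), with $N=N(n,L)$. Let $F,A$ be given by Theorem \ref{Thm::Key}. By \eqref{Eqn::Key} and \eqref{Eqn::TwoSided}, $F$ is bi-Lipschitz.

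To see that $F(S)$ is open, let $x_0\in S$ and let $z$ be close to $F(x_0)$. Recursively put $h_m=A(x_m)^{-1}(z-F(x_m))$, and choose $x_{m+1}\in x_m\cdot P(h_m)$. By $(*)$, $\xi(x_m,x_{m+1})=h_m+O(K|h_m|^{1+\beta})$. Hence $|z-F(x_{m+1})|\le\frac12|z-F(x_m)|$. The points $x_m$ stay within $O(|z-F(x_0)|)$ of $x_0$, and converge to a preimage of $z$.

\emph{Step 3: the vector fields.} Fix $j$. For $t\in\{1,\frac12,\frac14,\ldots\}$ put $f_t(x)=\xi(x,y)/t$, for some choice of $y\in x\cdot a$, where $a=(j,t)$. Suppose $d(x,\tilde x)\le Lt$ and $\tilde y\in\tilde x\cdot a$. The word
\[
P(\xi(x,\tilde x))\;a\;P(\xi(\tilde x,\tilde y))^{-1}\,P(\xi(x,\tilde x))^{-1}\,P(\xi(x,y))\;a^{-1}
\]
has the closed path $x\to\tilde x\to\tilde y\to\tilde x\to x\to y\to x$. By $(*)$, $f_t(x)-f_t(\tilde x)=O(Kt^\beta)$, whatever the choices. If $\zeta\in\Gamma_j$ and $\zeta(0)=x$, then (H2) gives
\[
f_{2t}(x)=\tfrac12\big(f_t(x)+f_t(\zeta(t))\big)+O(Kt^\beta)=f_t(x)+O(Kt^\beta).
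\]
So $f=\lim_{t\to0}f_t$ exists, and $f-f_t=O(Kt^\beta)$. Taking $t$ comparable to $d(x,\tilde x)$ shows that $f$ is bounded and $\beta$-H\"older on $S$, with seminorm $O(K)$. If $j\le n$, then $(*)$ shows that $f$ is the $j$th standard basis vector.

Put $Y_j=(Af)\circ F^{-1}$. For $\zeta\in\Gamma_j$, the curve $F\circ\zeta$ is Lipschitz. By \eqref{Eqn::Key}, its derivative equals $Y_j(F\circ\zeta)$ wherever it exists. So it is an integral curve of $Y_j$.
\end{proof}

\subsection{From long commutators to short ones}

Let $X_1,\ldots,X_q$ be continuous, with $X_1(p),\ldots,X_n(p)$ independent. We make a linear change of coordinates and modify the vector fields away from $p$. We may then assume that they are bounded and continuous on $\R^n$, and that $|X_j-e_j|\le1/(100n)$ for $j\le n$. It follows that
\begin{equation}\label{Eqn::Escape}
|z-x-mv|\le m|v|/100\qquad\text{for }z\in x\cdot P(v)^m,\ m\in\mathbb N.
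\end{equation}
We also have:
\begin{equation}\label{Eqn::Reach}
\text{for all }x,y\text{ there is }v\text{ with }|v|\le2|y-x|\text{ and }y\in x\cdot P(v).
\end{equation}
Indeed, for smooth vector fields the endpoint $z(v)$ is unique and continuous in $v$. By \eqref{Eqn::Escape}, $v\mapsto v+y-z(v)$ maps the closed ball of radius $2|y-x|$ to itself, and so has a fixed point. The continuous case follows by mollification and the Arzel\`a-Ascoli theorem.

Thus the integral curves satisfy (i) and (ii) of Theorem \ref{Thm::Metric}. For (iii) we use the following noncommutative version of Marchaud's inequality for finite differences.

\begin{lemma}\label{Lem::Marchaud}
In this setting, let $U$ be open and let $k\ge2$. Suppose $G_l(W,r)=O(r^{7/4})$ for all $l\ge k$ and all compact $W\subset U$. Then the same bound holds for $l=k-1$.
\end{lemma}

\begin{proof}
Consider formal words in finitely many symbols and their inverses. Each symbol will be replaced by a letter with time $O(r)$. Let $\mathbb F$ be the free group on the symbols, and let $\mathbb F_{k+1}$ be the $(k+1)$st term of its lower central series, where $\mathbb F_1=\mathbb F$.

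\emph{Claim.} If $u\equiv u'\pmod{\mathbb F_{k+1}}$, $y\in x\cdot u$, and $y'\in x\cdot u'$, then $|y-y'|=O(r^{7/4})$. The constant depends on the formal words, and is uniform for $x\in W$.

First let $u$ and $u'$ be the same word, and write $u^{-1}=b_1\cdots b_l$. Then $y'\in y\cdot b_1\cdots b_lb_l^{-1}\cdots b_1^{-1}$. Let $c_0$ be an iterated commutator of $k+1$ letters with time zero, and let $c=[b_1,[b_2,\ldots,[b_l,c_0]\ldots]]$. The word $c$ is obtained from $b_1\cdots b_lb_l^{-1}\cdots b_1^{-1}$ by inserting letters with time zero and words which reduce freely to the empty word. A word of the latter kind has a closed path at every point, obtained by retracing curves. So $y'\in y\cdot c$, and the bound for $G_{k+l}$ applies.

Next, if $u$ reduces freely to $u'$, then $x\cdot u'\subset x\cdot u$, again by retracing. Together with the first case, this proves the claim when $u=u'$ in $\mathbb F$.

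Finally, consider the commutators $[b_l,\ldots,[b_1,b_0]\ldots]$ with $l\ge k$, where the $b_i$ are symbols or their inverses. They generate a normal subgroup, since $bcb^{-1}=[b,c]c$. This subgroup is therefore $\mathbb F_{k+1}$. So in $\mathbb F$ the word $u'$ equals $u$ followed by finitely many such commutators and their inverses. Each of these moves points by $O(r^{7/4})$, and the claim follows.

Now let $w=[a_{k-1},\ldots,[a_1,a_0]\ldots]$, with times in $[-r,r]$, and put $m=2^k\ge4$. Let $\tilde w$ be obtained by replacing each $a_i$ with $a_i^2$. Modulo $\mathbb F_{k+1}$, the word $w$ is central and $\tilde w\equiv w^m$. Since $a_i^2$ has the same paths as the letter with twice the time, the claim shows that
\[
|z-x|\le G_{k-1}(W,2r)+O(r^{7/4})\qquad\text{for }x\in W,\ z\in x\cdot w^m .
\]
Let $y\in x\cdot w$. Choose $v$ as in \eqref{Eqn::Reach}, write $P=P(v)$, and regard its letters as further symbols. For $1\le i\le m$, the sets $x\cdot w^iP^{m-i}$ and $x\cdot Pw^{i-1}P^{m-i}$ both contain $y\cdot w^{i-1}P^{m-i}$. Moreover, $Pw^{i-1}P^{m-i}\equiv w^{i-1}P^{m-i+1}$. By repeated use of the claim, the last estimate also holds for $z\in x\cdot P^m$. For such $z$, \eqref{Eqn::Escape} gives $|z-x|\ge3.9\,|y-x|$. Hence, for small $r$,
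\[
G_{k-1}(W,r)\le\tfrac1{3.9}\,G_{k-1}(W,2r)+Cr^{7/4}.
\]
Since $2^{7/4}<3.9$, iteration completes the proof.
\end{proof}

\subsection{Commutators of H\"older vector fields}

We use one classical fact. For smooth vector fields, the displacement under $[a_k,\ldots,[a_1,a_0]\ldots]$ is a smooth function of the times, and it vanishes when any one time is zero. So it is $O(r^{k+1})$, uniformly over bounded families of smooth vector fields.

\begin{lemma}\label{Lem::Necessary}
If $X_1,\ldots,X_q\in\Co^\beta_\loc(U)$ and $k>\beta>0$, then $G_k(W,r)=O(r^{1+\beta})$ for all compact $W\subset U$.
\end{lemma}

\begin{proof}
The paths from $x\in W$ stay in a ball $B(x,Cr)$. By (Z2), $X_j=Q_j+O(r^\beta)$ there, where the $Q_j$ are polynomials with coefficients bounded by $\Lambda=C'\log(2/r)$. For small $r$ we have $r\Lambda\le1$. By Gronwall's inequality, each path stays within $O(r^{1+\beta})$ of the corresponding path for the $Q_j$. Apply the classical fact to the fields $Q_j/\Lambda$, with times $O(\Lambda r)$. The displacement of the latter path is $O((\Lambda r)^{k+1})=O(r^{1+\beta})$.
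\end{proof}

\begin{lemma}\label{Lem::Linearize}
Let $\gamma\ge\frac34$ be a noninteger, let $\gamma<\gamma'\le\gamma+\frac12$, and let $k>\gamma'$ be an integer. Suppose $X_1,\ldots,X_q\in\Co^\gamma_\loc(U)$ span $\R^n$ at every point, and $G_k(W,r)=O(r^{1+\gamma'})$ for all compact $W\subset U$. Then $[X_i,X_j]\in\Co^{\gamma'-1}_\loc(U)$ for all $i,j$.
\end{lemma}

\begin{proof}
Fix $x_0$ and a small $r$; all estimates are locally uniform in $x_0$. Put $v_j=X_j(x_0)$. Write $X_j=Q_j+H_j$, where $Q_j$ is the Taylor polynomial of degree $\lfloor\gamma\rfloor$ at $x_0$. On $B(x_0,Cr)$,
\begin{equation}\label{Eqn::Taylor}
H_j=O(r^\gamma),\qquad[H_j]_{C^{0,3/4}}=O(r^{\gamma-3/4}),\qquad X_j-v_j=O(r^{3/4}).
\end{equation}

\emph{Step 1: linearization.} Let $w=[a_k,\ldots,[a_1,a_0]\ldots]$, where $a_l=(j_l,t_l)$ and $|t_l|\le r$, and let $x\in B(x_0,r)$. Take paths $\zeta,\zeta_Q,\zeta_0$ for $w$ from $x$, using the fields $X_j$, $Q_j$, and $v_j$ respectively. For a list $f=(f_1,\ldots,f_q)$ of continuous vector fields, define $\mathcal L_wf(x)$ as follows. Integrate $f_j$ with respect to signed time along each side of the polygon $\zeta_0$ coming from a letter $(j,t)$, and add the results.

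We have $\zeta-\zeta_Q=O(r^{1+\gamma})$ by Gronwall's inequality, and $\zeta-\zeta_0=O(r^{7/4})$. Subtract the integral equations for $\zeta$ and $\zeta_Q$, and use \eqref{Eqn::Taylor}. The endpoints of these two paths differ by
\[
\mathcal L_wH(x)+O(r^{2+\gamma})+O\big(r\cdot r^{\gamma-3/4}\cdot r^{21/16}\big)=\mathcal L_wH(x)+O(r^{1+\gamma'}).
\]
The displacement of $\zeta$ is $O(r^{1+\gamma'})$ by hypothesis, and that of $\zeta_Q$ is $O(r^{k+1})$. Thus $\mathcal L_wH(x)=O(r^{1+\gamma'})$.

Write $D_j=v_j\cdot\nabla$ and $I_{j,t}g(x)=\int_0^tg(x+sv_j)\,ds$. Then $D_jI_{j,t}g=g(\cdot+tv_j)-g$. If the polygon of a word $u$ is closed, then $\mathcal L_{[(j,t),u]}=D_jI_{j,t}\mathcal L_u$. Computing the innermost commutator directly, we obtain
\[
\mathcal L_wf=I_{j_k,t_k}\cdots I_{j_0,t_0}\,D_{j_k}\cdots D_{j_2}\big(D_{j_1}f_{j_0}-D_{j_0}f_{j_1}\big)
\]
as distributions. This contains $k>\gamma$ derivatives, so $\mathcal L_wQ=0$. Hence $\mathcal L_wX=O(r^{1+\gamma'})$ on $B(x_0,r)$.

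\emph{Step 2: removing the averages.} We have the operator identity
\[
\mathrm{Id}=r^{-1}I_{j,r}-r^{-1}\int_0^rD_jI_{j,t}\,dt .
\]
Apply it for $j=j_0,\ldots,j_k$ to $T=D_{j_k}\cdots D_{j_2}(D_{j_1}X_{j_0}-D_{j_0}X_{j_1})$. Pair the result with $\psi_{x_0,r}$, and move the additional derivatives onto the test function. Each of the $k+1$ applications costs a factor $O(r^{-1})$. By Step 1, $\langle T,\psi_{x_0,r}\rangle=O(r^{\gamma'-k})$. Since the $v_j$ span $\R^n$, it follows that
\begin{equation}\label{Eqn::Frozen}
\big\langle\partial^\mu(D_iX_j-D_jX_i),\psi_{x_0,r}\big\rangle=O(r^{\gamma'-k}),\qquad|\mu|=k-1 .
\end{equation}

\emph{Step 3: unfreezing the coefficients.} The difference $[X_i,X_j]-(D_iX_j-D_jX_i)$ is the antisymmetrization in $i,j$ of
\[
(X_i-v_i)\cdot\nabla X_j=(Q_i-v_i)\cdot\nabla Q_j+H_i\cdot\nabla Q_j+(X_i-v_i)\cdot\nabla H_j .
\]
Apply $\partial^\mu$ and pair with $\psi_{x_0,r}$. The first term contributes $O(1)$, and the second contributes $O(r^{\gamma+1-k})$. For the third, rescale $B(x_0,r)$ to the unit ball. The rescaled $X_i-v_i$ and $H_j$ have $\Co^{3/4}$ norms $O(r^{3/4})$ and $O(r^\gamma)$. By (Z3) for $\Co^{3/4}\times\Co^{-1/4}$, this term contributes $O(r^{\gamma+3/4-k})$.

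All three contributions are $O(r^{\gamma'-k})$. So \eqref{Eqn::Frozen} holds with $[X_i,X_j]$ in place of $D_iX_j-D_jX_i$. Now apply (Z1) with $N=k-1$.
\end{proof}

\section{The Proof of the Main Theorem}

We use the following form of the theorem of Street and Yao \cite[Theorem 3.1, Corollary 5.17, and Proposition 6.2]{SY}.

\begin{thm}[Street and Yao]\label{Thm::SY}
Let $0<\gamma<\gamma'\le\gamma+1$, and let $X_1,\ldots,X_q$ be $\Co^\gamma_\loc$ vector fields which span $\R^n$ at every point of an open set. Assume one of the following.
\begin{enumerate}[(i)]
\item $q=n$, and the dual coframe satisfies $d\lambda\in\Co^{\gamma'-1}_\loc$.
\item $\gamma>\frac12$, and $[X_i,X_j]\in\Co^{\gamma'-1}_\loc$ for all $i,j$.
\end{enumerate}
Then near each point there is a $\Co^{\gamma+1}$ change of coordinates after which $X_1,\ldots,X_q$ are $\Co^{\gamma'}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm::Main}]
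It suffices to work with charts near $p$; a translation and a dilation then give the normalization in (a). The assertions about the regularity of $\Phi$ follow from Lemma \ref{Lem::Chart}. The index condition is automatic for continuous vector fields by Lemma \ref{Lem::VMO}.

(a)$\Rightarrow$(b). Condition (b) is invariant under bi-Lipschitz maps, so we check it in the chart $\Phi^{-1}$. There $\lambda$ and the $\langle\lambda^i,X_j\rangle$ are $\Co^\beta$ near $0$. Apply Lemma \ref{Lem::Agree} with $\gamma=\beta$, and then Lemma \ref{Lem::VMO}.

(b)$\Rightarrow$(a). Let $\sigma=\min(\beta,\frac34)$. By Lemma \ref{Lem::Agree}, $d\lambda\in\Co^{\sigma-1}_\loc$ near $p$. Theorem \ref{Thm::Factor} gives $dF=A\lambda$ with $A\in\Co^\sigma$. Since $\ind_p\lambda=1$, (B2) shows that $F$ is a bi-Lipschitz chart at $p$. In this chart, $\lambda=(A^{-1}\circ F^{-1})\,dy$ is $\Co^\sigma$.

Suppose $\lambda$ is $\Co^\gamma$ in some chart at $p$, with $0<\gamma<\beta$, and put $\gamma'=\min(\beta,\gamma+1)$. By (b) and Lemma \ref{Lem::Agree}, $d\lambda\in\Co^{\gamma'-1}_\loc$ in that chart. Theorem \ref{Thm::SY}(i) gives a chart in which $\lambda$ is $\Co^{\gamma'}$. After finitely many steps, $\lambda$ and $X_1,\ldots,X_n$ are $\Co^\beta$. In the last chart $\Co_X^\beta=\Co^\beta_\loc$, by Lemma \ref{Lem::Agree}. So $X_j=\sum_i\langle\lambda^i,X_j\rangle X_i$ is $\Co^\beta$ for $j>n$ as well.

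For the rest of the proof, the vector fields are continuous.

(a)$\Rightarrow$(c). The chart $\Phi^{-1}$ is $C^1$ near $p$, so this is Lemma \ref{Lem::Necessary}.

(c)$\Rightarrow$(a). If $\beta<1$, put $\sigma=\beta$; then (c) includes the bound $G_1=O(r^{1+\sigma})$. If $\beta\ge1$, put $\sigma=\frac34$. Then the same bound holds near $p$, by finitely many applications of Lemma \ref{Lem::Marchaud}.

In either case, \eqref{Eqn::Escape} and \eqref{Eqn::Reach} allow us to apply Theorem \ref{Thm::Metric}, with exponent $\sigma$, to the integral curves. We obtain a bi-Lipschitz chart $F$ at $p$ which takes integral curves of $X_j$ to integral curves of a $\Co^\sigma$ vector field $Y_j$. Wherever $F$ is differentiable, $(\nabla F)X_j=Y_j\circ F$. So $F_*X_j=Y_j$, and $F$ is $C^1$ by Lemma \ref{Lem::Chart}. If $\beta<1$, we are done.

If $\beta\ge1$, fix an integer $k>\beta$. Suppose the $X_j$ are $\Co^\gamma$ in a $C^1$ chart at $p$, where $\gamma\in\{\frac34,\frac54,\frac74,\ldots\}$ and $\gamma<\beta$. Put $\gamma'=\min(\beta,\gamma+\frac12)$. Condition (c) holds in this chart, so Lemma \ref{Lem::Linearize} gives $[X_i,X_j]\in\Co^{\gamma'-1}_\loc$ near $p$. Theorem \ref{Thm::SY}(ii) gives a $C^1$ chart in which the $X_j$ are $\Co^{\gamma'}$. After finitely many steps we reach $\beta$.
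\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor::Branch}]
By Theorem \ref{Thm::Main}, $\Sigma=\{x\in U:\ind_x\lambda>1\}$. By (B2) and Theorem \ref{Thm::Factor} with exponent $\min(\beta,\frac34)$, this is locally the branch set of a BLD map. Apply (B3) and Lemma \ref{Lem::VMO}.
\end{proof}

\section{Sharpness}

\begin{example}[The index condition cannot be omitted]
Let $n\ge2$. As in \cite{HK}, let $F(re^{i\phi},z)=(re^{2i\phi},z)$ on $\mathbb C\times\R^{n-2}$, and let $\lambda=dF$. This coframe is bounded, $\det\lambda=2$, and $d\lambda=0$. So the regularity conditions in (b) hold for every $\beta$. But the index is $2$ along the axis, so (a) fails there for every $\beta>0$. The axis has dimension $n-2$, so the bound on the topological dimension in Corollary \ref{Cor::Branch} is attained.
\end{example}

\begin{example}[The range $k>\beta$ cannot be enlarged to $k\ge\beta$]
Let $\beta=m$ be a positive integer, and let $g(x)=x^m\log|x|\in\Co^m_\loc(\R)$. On $\R^3$ take $X_1=\partial_x$, $X_2=\partial_y+g(x)\partial_z$, and $X_3=\partial_z$. Then (a) holds. Take $a_0=(2,r)$ and $a_1=\cdots=a_m=(1,r)$. Their iterated commutator moves the origin in the $z$ direction by
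\[
r\sum_{l=0}^m(-1)^{m-l}\binom ml g(lr)=r^{m+1}\big(m!\log r+O(1)\big).
\]
So $G_m$ is not $O(r^{1+m})$.
\end{example}

\begin{example}[The vector fields must span]
The vector field $x\log|x|\,\partial_x$ on $(-1,1)$ has unique integral curves. So all its commutator gaps vanish, and (c) holds for every $\beta$. Its flow $x\mapsto\operatorname{sgn}(x)|x|^{e^t}$ is not Lipschitz at $0$ when $t<0$. Hence it is not Lipschitz in any bi-Lipschitz chart at $0$, and (a) fails for $\beta>1$.
\end{example}

\end{document}
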